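\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\w{\mathcal W}
\def\V{\mathcal V}
\def\M{\mathcal M}
\def\p{\mathcal P}
\def\s{\mathcal S}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\e{\varepsilon}
\def\Id{\mathrm{Id}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[Rigidity of strong foliations for pairs]
{Rigidity of strong foliations for pairs of Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be two smooth perturbations of a hyperbolic toral automorphism $L$ whose strong stable foliation has dense leaves. We show that a conjugacy between $f$ and $g$ which respects the strong stable foliations is $C^\infty$ transversally to them inside the stable leaves. In particular, it is $C^{1+\text{H\"older}}$ along the weak stable foliation. The converse holds if the strongest Lyapunov subfoliation of the weak foliation of $L$ has dense leaves, and both density conditions are necessary. Neither map is assumed to be linear, and there are no assumptions on dimensions, irreducibility, or bunching. We also show that any equivalence of the two strong foliations by a homeomorphism homotopic to the identity yields such a conjugacy between iterates of $f$ and $g$.
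\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare two perturbations $f$ and $g$ of a hyperbolic automorphism $L$ of $\T^d$. We ask what follows if a conjugacy between them respects their strong stable foliations.

Let $E^s$ and $E^u$ be the stable and unstable subspaces of $L$, and let
$$
E^s=E^1\oplus\dots\oplus E^\ell, \qquad \chi_1<\dots<\chi_\ell<0,
$$
where the Lyapunov space $E^i$ is the sum of the generalized eigenspaces for the eigenvalues of modulus $e^{\chi_i}$. We write $E^{\le i}$, $E^{>i}$, and so on for partial sums. We fix $1\le k<\ell$ and define the strong and weak parts by
$$
E^{ss}=E^{\le k} \quad\text{and}\quad E^{ws}=E^{>k}.
$$
The linear foliation of $\T^d$ tangent to $E^*$ is denoted by $W^*$.

A $C^\infty$ diffeomorphism $f$ which is $C^1$ close to $L$ is Anosov and has invariant subbundles $\E^*_f$ close to $E^*$. We denote the corresponding invariant foliations by $\w^*_f$. The strong foliations $\w^{\le i}_f$, including $\w^{ss}_f$, are $C^\infty$ inside each stable leaf. The leaves of $\w^{ws}_f$ are in general only $C^{1+\text{H\"older}}$. There is a unique homeomorphism $h_f$ close to the identity with $h_f\circ f=L\circ h_f$. It maps $\w^u_f$, $\w^s_f$, and $\w^{ws}_f$ to the linear foliations, see \cite{G08} for the last one.

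Let $g$ be another such perturbation and let $h$ be any topological conjugacy,
$$
h\circ f=g\circ h.
$$
Then $h_g\circ h\circ h_f^{-1}$ commutes with $L$ and hence is affine \cite{Wa}. Thus $h(\w^{ws}_f)=\w^{ws}_g$ always holds, while $h(\w^{ss}_f)=\w^{ss}_g$ is exceptional. When the latter holds, $h$ induces homeomorphisms between the leaf spaces
$$
\w^s_f(x)/\w^{ss}_f\;\to\;\w^s_g(hx)/\w^{ss}_g,
$$
which are $C^\infty$ manifolds. We call $h$ {\em transversally $C^\infty$} if these maps are $C^\infty$ diffeomorphisms whose derivatives, taken in foliation charts, depend continuously on $x$.

\begin{theorem}[Rigidity of strong foliations for pairs]\label{main}
Let $L$ be a hyperbolic automorphism of $\,\T^d$ with dense leaves of $W^{ss}$, and let $\beta>0$ be sufficiently small, depending only on $L$. Let $f$ and $g$ be $C^\infty$ diffeomorphisms sufficiently $C^1$ close to $L$, and let $h$ be a topological conjugacy between them. Then
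$$
(1)\iff(2)\implies(3).
$$
If the leaves of $W^{k+1}$ are also dense, then the three statements are equivalent.
\begin{itemize}
\item[(1)] $h(\w^{ss}_f)=\w^{ss}_g$.
\item[(2)] $h(\w^{\le i}_f)=\w^{\le i}_g$ for all $i\ge k$, and $h$ is transversally $C^\infty$.
\item[(3)] $h$ is a $C^1$ diffeomorphism along the leaves of $\w^{ws}_f$, and its derivative along them is $\beta$-H\"older on $\T^d$.
\end{itemize}
Moreover, if (1) holds and the leaves of $\w^{ws}_f$ and $\w^{ws}_g$ are uniformly $C^q$, then $h$ is a uniformly $C^q$ diffeomorphism along $\w^{ws}_f$.
\end{theorem}

In particular, (1) implies that the return maps of $Df|_{\E_f^{ws}}$ and $Dg|_{\E_g^{ws}}$ are conjugate at all corresponding periodic points. The two assumptions on $L$ are the exact conditions for the respective implications.

\begin{proposition}[Necessity of the density conditions]\label{sharp}
Let $g=L$.
\begin{itemize}
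\item[(a)] If the leaves of $W^{ss}$ are not dense, then there are $f$ arbitrarily $C^\infty$ close to $L$ for which $h_f$ satisfies (1), but neither (2) nor (3).
\item[(b)] If the leaves of $W^{ss}$ are dense and those of $W^{k+1}$ are not, then there are $f$ arbitrarily $C^\infty$ close to $L$ for which $h_f$ satisfies (3) but not (1).
\end{itemize}
\end{proposition}

The closest earlier result is \cite[Theorem 1.1]{KS25} by Kalinin and Sadovskaya, which treats the case $g=L$. In that case (1) is equivalent to joint integrability of $\w_f^{ss}$ and $\w_f^u$, as shown by Gogolev and Shi \cite{GSh}; see \cite{GaSh} for $\T^3$. For two nonlinear maps, (1) gives no joint integrability, and the weak exponents need not be constant. For such pairs, Yu and Gu \cite{YG} showed on $\T^3$ that (1) implies equality of the weak exponents at periodic points, and hence $C^1$ regularity of $h$ along the one-dimensional weak foliation. They do not need closeness to $L$ for the equality of exponents. The converse implication goes back to Gogolev and Guysinsky \cite{GG} on $\T^3$. It was obtained in \cite{G08} for simple real spectrum under a transitivity assumption on the nonlinear foliations. We are not aware of an earlier result giving $(1)\implies(3)$ for two nonlinear maps with $\dim E^{ws}>1$.

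\begin{remark}[The case $g=L$]\label{g=L}
For $g=L$, statement (2) and Journ\'e's lemma \cite{J} show that the $E^{ws}$-component of $h$ is $C^\infty$ on $\T^d$, which is the smoothness conclusion of \cite[Theorem 1.1]{KS25}. In this case any H\"older exponent suffices in (3), see Section \ref{converse}. The implication $(3)\implies(1)$ is obtained in \cite{KS25} when all Lyapunov subfoliations of $W^{ws}$ have dense leaves, while we need this only for the strongest one.
\end{remark}

Next we drop the assumption that the homeomorphism in (1) is a conjugacy. Thus the strong foliation alone, as a topological object, determines the weak stable dynamics up to taking an iterate.

\begin{theorem}[Topologically equivalent strong foliations]\label{equiv}
Let $L$, $f$, and $g$ be as in Theorem \ref{main}. Suppose that some homeomorphism of $\,\T^d$ homotopic to the identity maps $\w^{ss}_f$ to $\w^{ss}_g$. Then for some $N\ge1$ there is a conjugacy between $f^N$ and $g^N$ which is homotopic to the identity and satisfies (1), (2), and (3). If $g=L$, then $h_f$ itself satisfies them.
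\end{theorem}

For flows, rigidity of this kind was studied by Marcus, Abe, Burniol Clotet, and Gogolev, see \cite{G26} and the references there. Like these authors, we renormalize the equivalence by the dynamics.

Our results are local, as is \cite[Theorem 1.1]{KS25}. We use closeness to $L$ to make $Df$ nearly conformal on each $\E^i_f$. We do not know whether $(1)\implies(2)$ holds for arbitrary pairs of Anosov diffeomorphisms of $\T^d$ with such splittings.

\vskip.2cm
\noindent{\bf Accessibility and holonomies.}
For $g=L$, the strong leaves are dense and their holonomies are conjugate to translations. In \cite{KS25} the limits of these holonomies give a transitive Lie group action, and smoothness of $h$ follows from automatic smoothness of continuous homomorphisms. For a nonlinear pair we have neither density of the strong leaves nor bounds on long holonomies.

Our main technical result, Theorem \ref{inv}, replaces both. It says that an equivariant H\"older family of maps which commutes with the holonomies along a nonlinear foliation also commutes with those along a larger {\em linear} foliation. Its proof is a quantitative form of Brin's argument \cite{B}. It is related to the use of homogeneity under $su$-holonomies in \cite{Wi}, but it needs no bunching on $\E^{ws}$. We then obtain smoothness one Lyapunov space at a time, using a Lie group argument as in \cite{KS25}.

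\vskip.2cm
\noindent{\bf Structure of the paper.}
Section \ref{examples} contains the examples which prove Proposition \ref{sharp}. Section \ref{prelim} gives preliminaries on cocycles and normal forms. We prove the technical results in Sections \ref{sec inv} and \ref{sec poly}, Theorem \ref{main} in Section \ref{proof main}, and Theorem \ref{equiv} in Section \ref{proof equiv}.

\section{Examples}\label{examples}

\noindent{\bf (a)} Let $T\neq\T^d$ be the closure of $E^{ss}$ in $\T^d$. Let $x\mapsto\bar x$ be the projection to $\T^d/T$, and let $\bar L$ be the induced automorphism. It has stable eigenvalues, and all of them are eigenvalues of $L|_{E^{ws}}$. We take
$$
f(x)=Lx+\delta\psi(\bar x),
$$
where $\psi:\T^d/T\to\R^d$ is smooth, $\psi(0)=0$, and the induced map $\bar f$ has derivative $(1+\delta)\bar L$ at $0$. Since $Df=L$ on $E^{ss}$, we have $\w^{ss}_f=W^{ss}$. The function
$$
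h_f(x)-x=\delta\sum_{n\ge0}L^{-n-1}\psi^u(\bar f^n\bar x)-\delta\sum_{n\ge1}L^{n-1}\psi^s(\bar f^{-n}\bar x)
$$
depends only on $\bar x$, so (1) holds. On the other hand, the Jacobian of $f$ along $\E^{ws}_f$ at the fixed point $0$ differs from that of $L$ for small $\delta\ne0$. This excludes (2) and (3).

\vskip.2cm
\noindent{\bf (b)} Let $\xi\in\Z^d\setminus\{0\}$ be orthogonal to $E^{k+1}$ and let $0\ne e\in E^{k+1}$. For $f(x)=Lx+\delta\cos(2\pi\xi\cdot x)\,e$ we have $h_f(x)=x+\phi(x)$, where
$$
\phi(x)=-\delta\sum_{n\ge1}\cos(2\pi\xi\cdot L^{-n}x)\,L^{n-1}e\;\in E^{k+1}.
$$
Hence $\w^{ws}_f=W^{ws}$. The function $\phi$ is constant along $E^{k+1}$. For $j>k+1$, the derivatives of its terms along $E^j$ decay exponentially, and their Lipschitz constants grow at most exponentially, with rates determined by $L$. So (3) holds for small $\beta$.

The frequencies in the series grow exponentially, since $\xi$ is not orthogonal to the dense subspace $E^s$. The coefficients decay only exponentially, so $\phi$ is not $C^\infty$. By Remark \ref{g=L} statement (2) fails, and hence so does (1) by Theorem \ref{main}.

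\section{Preliminaries on cocycles and normal forms}\label{prelim}

\subsection{Conventions}
We use the same notation for objects on $\T^d$ and their lifts to $\R^d$, and we omit the subscript $f$ when only one map is involved.

From now on, ``H\"older'' means that the exponent is bounded below by a positive number depending only on $L$, for all $C^\infty$ maps in a $C^1$ neighborhood of $L$. In Section \ref{converse} the bound may also depend on $\beta$. The positive constants $c$, $\Lambda$, $M$ are uniform in the same sense, while $C$ may depend on the maps. The small number $\e>0$ is chosen after all uniform constants, and the neighborhood of $L$ is chosen last. A family of maps $u_x(z)$ is called H\"older if it is H\"older in $(x,z)$ on bounded sets.

It is standard that $h_f^{\pm1}$ and the bundles $\E^i$ are H\"older in this sense. Hence so is every conjugacy $h$. We will use the foliations $\w^{\le i}$ and $\w^{ws}\cap\w^{\le i}$. Their lifted leaves are graphs of small slope over the corresponding linear subspaces.

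\subsection{Cocycles}
Let $F$ be a finite-dimensional normed space. A {\em cocycle with exponent $\chi$} over $f$ is a H\"older map $A:\T^d\to GL(F)$ such that
$$
e^{\chi-\e}|v|\le|A_xv|\le e^{\chi+\e}|v|\quad\text{for all }x\in\T^d,\ v\in F.
$$
We write $A^n_x=A_{f^{n-1}x}\cdots A_x$. For small $\e$ such a cocycle is fiber bunched, so it has stable and unstable holonomies, see e.g. \cite{KS13}:
$$
H^A_{x,y}=\lim_{n\to\infty}(A^n_y)^{-1}A^n_x \quad\text{for } y\in\w^s(x),
$$
and similarly with negative iterates for $y\in\w^u(x)$. They are continuous in $(x,y)$ at bounded leafwise distance. For some $c>0$ and nearby $x,y$ in the last inequality, they satisfy
$$
H^A_{y,z}H^A_{x,y}=H^A_{x,z},\quad H^A_{fx,fy}=A_yH^A_{x,y}A_x^{-1},\quad \|H^A_{x,y}-\Id\|\le C\,\dist(x,y)^c.
$$
Using $h_f$, we can view cocycles over $f$ as cocycles over $L$.

We identify $\E^i_x$ with $E^i$ by the linear projection. Then $Df|_{\E^s}$ becomes a block diagonal map $B_x$ of $E^s$. For suitable norms, its block $B_{i,x}\in GL(E^i)$ is a cocycle with exponent $\chi_i$. We denote its stable holonomies by $H^i_{x,y}$.

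\subsection{Normal forms}
We write $z=(z_1,\dots,z_\ell)\in E^s$. A monomial of degree $s_j$ in $z_j$, $j=1,\dots,\ell$, has {\em weight} $\sum s_j|\chi_j|$. We denote by $\p_\omega$ the scalar or vector valued polynomials all of whose monomials have weight at most $\omega$. Let $\s$ be the group of diffeomorphisms of $E^s$ whose $i$th component is in $\p_{|\chi_i|}$ for each $i$. It is generated by the sub-resonance polynomials and the translations. Composition with its elements preserves each $\p_\omega$. Any $T\in\s$ is triangular,
\begin{equation}\label{triang}
T(z)_i=T_iz_i+p_i(z_{i+1},\dots,z_\ell),\qquad T_i\in GL(E^i),
\end{equation}
and so it induces a map of each $E^{\ge i}$, which we also denote by $T$.

\begin{theorem}[Normal forms {\cite{GK}, \cite{KS16}, \cite[Theorem 4.6]{K}}]\label{NF}
If $f$ is $C^\infty$ and sufficiently $C^1$ close to $L$, then there are $C^\infty$ diffeomorphisms $\cH_x:\w^s(x)\to E^s$, depending continuously on $x$ in the $C^\infty$ topology on compact sets, such that $\cH_x(x)=0$, $D_x\cH_x=\Id$, and the maps
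$$
P_x=\cH_{fx}\circ f\circ\cH_x^{-1}\quad\text{and}\quad T_{x,y}=\cH_y\circ\cH_x^{-1},\quad y\in\w^s(x),
$$
belong to $\s$.
\end{theorem}

We need H\"older dependence on $x$ with a uniform exponent.

\begin{lemma}\label{Holder NF}
The charts can be chosen so that $\cH_x^{-1}(z)$ is H\"older in $(x,z)$ and $\cH_x(y)$ is H\"older in $(x,y)$, for bounded $z$ and $y-x$.
\end{lemma}

\begin{proof}
Let $\sigma_x:E^s\to\w^s(x)$ be the graph parametrization, composed with a linear map so that $\sigma_x(0)=x$ and $D_0\sigma_x=\Id$ under our identifications. Since $h_f$ is bi-H\"older, $\sigma_x$ is H\"older in $x$ in the $C^0$ norm on bounded sets. It is bounded in every $C^n$ norm, so by interpolation it is H\"older in every $C^n$ norm, with half the exponent. The same holds for $F_x=\sigma_{fx}^{-1}\circ f\circ\sigma_x$. For $K_x=\cH_x\circ\sigma_x$ we have
\begin{equation}\label{conj}
K_{fx}\circ F_x=P_x\circ K_x.
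\end{equation}
We compose $\cH_x$ with elements of $\s$ tangent to the identity at $0$ and continuous in $x$, one degree at a time, so that the Taylor series of $K_x$ has no nonlinear sub-resonance terms. The conclusions of Theorem \ref{NF} are preserved.

Take $\Lambda=\Lambda(L)\ge2$ so that $f$ is $\Lambda$-Lipschitz and so are all $P_x^{-1}$ on a small ball around $0$. On a small ball, $F_x$ is an $e^{\chi_\ell/2}$-contraction. Fix $m\ge\chi_1/\chi_\ell$ with $\Lambda e^{(m+1)\chi_\ell/2}\le1/2$. The terms of degree $n$ in \eqref{conj}, $2\le n\le m$, give
$$
B_xK^{(n)}_x+P^{(n)}_x-K^{(n)}_{fx}\circ B_x=Q^{(n)}_x,
$$
where $Q^{(n)}_x$ is built from the terms of $F_x$ and the lower order terms of $K$ and $P$. By induction it is H\"older. As $B_x$ is block diagonal, the equation splits according to the component $i$ and the degrees $(s_1,\dots,s_\ell)$.

For a sub-resonance type the term of $K$ is zero, so the term of $P$ is H\"older. For any other type the term of $P$ is zero and $\sum s_j\chi_j<\chi_i$. Then the operator $K\mapsto B_x^{-1}K\circ B_x$ has norm at most $e^{-c}$ on this type. So the term of $K$ is the sum of a series whose $j$th member is bounded by $Ce^{-cj}$ and has H\"older constant at most $Ce^{j/c}$, for small $c$. Such a sum is H\"older. Thus $P_x$ and the Taylor polynomial of $K_x$ of degree $m$ are H\"older in $x$, say with exponent $\alpha$.

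Now let $z$ be small, $r=\dist(x,y)$, $z_n=F^n_x(z)$, $z'_n=F^n_y(z)$, and
$$
\delta_n=|K_{f^nx}(z_n)-K_{f^ny}(z'_n)|.
$$
Then $|z_n-z_n'|\le C\Lambda^nr^\alpha$. By \eqref{conj} and by Taylor's formula, respectively,
$$
\delta_n\le\Lambda\delta_{n+1}+C\Lambda^nr^\alpha
\quad\text{and}\quad
\delta_n\le C\Lambda^nr^\alpha+Ce^{n(m+1)\chi_\ell/2}.
$$
Hence $\delta_0\le C\Lambda^{2n}r^\alpha+C2^{-n}$ for all $n$. Choosing $n$ with $(2\Lambda^2)^n$ comparable to $r^{-\alpha}$, we see that $K_x$, and so $K_x^{-1}$, is H\"older in $x$ near $0$. The relation $\cH_{f^nx}\circ f^n=P^n_x\circ\cH_x$ with a fixed $n$ extends this to any bounded set, with the same exponent.
\end{proof}

We fix such charts. Since $T_{x,y}$ is triangular and $D_y\cH_y=\Id$, the chart $\cH_x$ maps the leaves of $\w^{\le i}$ in $\w^s(x)$ to the translates of $E^{\le i}$. The diagonal blocks \eqref{triang} of $P_x$ are $B_{i,x}$. Those of $T_{x,y}$ satisfy
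$$
(T_{x,y})_i=(B^n_{i,y})^{-1}(T_{f^nx,f^ny})_i\,B^n_{i,x},
$$
and they differ from $\Id$ by at most $C\,\dist(x,y)^c$ for nearby points. Therefore $(T_{x,y})_i=H^i_{x,y}$.

For a given $i$, let $\zeta_x:\w^{\le i}(x)\to E^i$ be the $i$th coordinate of $\cH_x$. Its level sets are the leaves of $\w^{<i}$, and for $y,y'\in\w^{\le i}(x)$ we have
\begin{equation}\label{zeta}
\zeta_{fx}(fy)=B_{i,x}\,\zeta_x(y),\qquad \zeta_y(y')=H^i_{x,y}\big(\zeta_x(y')-\zeta_x(y)\big).
\end{equation}

\section{Accessibility and holonomy invariance}\label{sec inv}

In this section the base map is $L$. We call an $L$-invariant foliation $\V$ of $\R^d$ {\em admissible} if its leaves lie in translates of $E^s$ and are the orbits of a continuous action $\Phi_t$ of a vector space which commutes with $\Z^d$. Its {\em linear hull} is the $L$-invariant subspace
$$
V=\operatorname{span}\{\,y-x:\ x\in\R^d,\ y\in\V(x)\}\subset E^s.
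$$

Let $\w^*$ be one of the foliations $\w^{\le i}$ or $\w^{ws}\cap\w^{\le i}$. Then $\V=h_f(\w^*)$ is admissible: moving along the graphs over $E^*$ gives an action of $E^*$, which we conjugate by $h_f$. Moreover,
\begin{equation}\label{hull}
V\supset E^*.
\end{equation}
Indeed, $h_f$ is at bounded distance from the identity, so $V$ projects onto $E^*$ along the remaining Lyapunov spaces. Being invariant, $V$ is the sum of its intersections with the Lyapunov spaces.

\subsection{Accessibility}
A {\em path of size $R$} is a sequence $x_0,\dots,x_n\in\R^d$ with $n\le R$ such that for each $j$ we have $|x_j-x_{j-1}|\le R$, and $x_j$ lies in $\V(x_{j-1})$ or in $x_{j-1}+E^u$.

\begin{proposition}\label{access}
For an admissible $\V$ there is $R$ such that every point in some neighborhood of $\,0$ in $V$ is joined to $0$ by a path of size $R$.
\end{proposition}

This is an analog of Yamabe's theorem on arcwise connected subgroups \cite{Y}. We use density of $E^u$ as in \cite[Lemma 2.1]{GSh}, together with the minimal carrier of a top-dimensional cohomology class, a classical device of dimension theory.

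\begin{proof}
Let $D(x,t)=\Phi_t(x)-x\in V$, which is $\Z^d$-periodic in $x$. For $u\in E^u$ we consider the action on $V$ given by
$$
\Phi^u_t(y)=\Phi_t(y+u)-u=y+D(y+u,t).
$$
Each move is realized by a path with three legs. We call a compact set $X\subset V$ {\em reachable} if for some $n$ all its points are obtained from $0$ by at most $n$ moves with $|t|,|u|\le n$. It suffices to find a reachable set with an interior point $y_0$. Indeed, the composition of moves which takes $y_0$ back to $0$ is a homeomorphism of $V$.

We use \v Cech cohomology of compact pairs, see \cite[Chapter 6]{Sp}. Let $q$ be the largest integer such that $\check H^q(X,A)\ne0$ for some compact pair with reachable $X$. Clearly $0\le q\le\dim V$. Fix such a pair and a class $\xi\ne0$. By continuity of \v Cech cohomology and Zorn's lemma, we may assume that $\xi$ vanishes on $(X',A)$ for every proper closed subset $X'\supset A$ of $X$. We claim that
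\begin{equation}\label{stay}
y\in X\ \text{ and }\ \Phi^u_{st}(y)\notin A\ \text{ for all } s\in[0,1]\quad\implies\quad\Phi^u_t(y)\in X.
\end{equation}
Let $\Psi_s=\Phi^u_{-st}$. The set $Z=\bigcup_{s\in[0,1]}\Psi_s(X)$ is reachable. If \eqref{stay} fails, there is an open ball $O$ around $y$ which is disjoint from $\Psi_1(X)$ and from all $\Psi_s(A)$. By minimality, $\xi$ comes from a class in
$$
\check H^q(X,X\setminus O)\cong\check H^q\big(X\cup(Z\setminus O),\,Z\setminus O\big).
$$
This class extends to $\eta\in\check H^q(Z,Z\setminus O)$, because $\check H^{q+1}(Z,X\cup(Z\setminus O))=0$ by the choice of $q$. The maps $\Psi_s:(X,A)\to(Z,Z\setminus O)$ form a homotopy with $\Psi_0^*\eta=\xi$. But $\Psi_1^*\eta=0$ since $\Psi_1(X)\subset Z\setminus O$. This contradiction proves \eqref{stay}.

Take $y_0\in X\setminus A$ and $r>0$ such that the closed ball $B(y_0,2r)$ misses $A$. Choose $t_0>0$ so that the set
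$$
\Gamma=\{D(x,t):\ x\in\T^d,\ |t|\le t_0\}
$$
lies in the ball of radius $\delta=r/(4d)$. By \eqref{stay}, density of $E^u$ in $\T^d$, and closedness of $X$, we have $y+\Gamma\subset X$ for all $y\in X\cap B(y_0,r)$.

The set $\Gamma$ is connected and symmetric, contains $0$, and spans $V$. Hence the finite sums $v=\gamma_1+\dots+\gamma_n$ of its elements are dense in $V$. The Steinitz lemma \cite{GrS} states that vectors in $\R^d$ of norm at most $1$ with zero sum can be ordered so that all partial sums have norm at most $d$. Applying it to the vectors $\gamma_j-v/n$, we may assume that
$$
|\gamma_1+\dots+\gamma_j-jv/n|\le2d\delta=r/2\quad\text{for all } j.
$$
If $|v|\le r/2$, all points $y_0+\gamma_1+\dots+\gamma_j$ stay in $B(y_0,r)$, and so $y_0+v\in X$. Thus $X$ contains $B(y_0,r/2)$.
\end{proof}

\subsection{Holonomy invariance}

\begin{theorem}[Invariance along the linear hull]\label{inv}
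Let $\V$ be an admissible foliation whose linear hull $V$ is dense in $\T^d$. Let $B$ and $A$ be cocycles over $L$ on spaces $E$ and $F$, with exponents in $[\chi_1,\chi_\ell]$ and $[\chi_1,0]$ respectively. Let $U_x:E\to F$, $x\in\T^d$, be a H\"older family of maps with $U_{Lx}\circ B_x=A_xU_x$. Suppose that $\e$ is sufficiently small, depending only on $L$ and the H\"older exponents. If
\begin{equation}\label{commute}
U_y\circ H^B_{x,y}=H^A_{x,y}\,U_x
\end{equation}
holds whenever $y\in\V(x)$, then it holds whenever $y\in x+V$.
\end{theorem}

\begin{proof}
The group $G=GL(E)\times GL(F)$ acts on maps by $(b,a)U=a\circ U\circ b^{-1}$. For $\theta=(b,a)$ let $|\theta|$ be the largest of $\|b^{\pm1}\|$ and $\|a^{\pm1}\|$. We write $\cC_x=(B_x,A_x)\in G$ and denote the holonomies of this cocycle by $H_{x,y}\in G$. Then $U_{Lx}=\cC_xU_x$. In particular, $D=\cC_0$ fixes $U_0$. We will repeatedly use the bound
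\begin{equation}\label{dist}
|(\cC^n_y)^{-1}\,\theta\,\cC^n_x|\le e^{2\e n}|\theta|\quad\text{for all }x,y\in\T^d.
\end{equation}

{\bf Step 1. A norm.} For $|z|,|z'|\le\rho$ with $\rho\ge1$, we use
$$
U_x(z)=(A^n_x)^{-1}U_{L^nx}(B^n_xz)
$$
with $n$ the integer part of $1+2\log\rho/|\chi_\ell|$, so that $|B^n_xz|\le1$. This gives uniform constants $M$ and $c$ such that
$$
|U_x(z)|\le C\rho^{M-1},\qquad |U_x(z)-U_{x'}(z')|\le C\rho^{M-1}\big(\dist(x,x')+|z-z'|\big)^c.
$$
We set $\|U\|=\sup_z|U(z)|(1+|z|)^{-M}$. Then $\|\theta U\|\le|\theta|^{M+1}\|U\|$. Also, for $\theta$ in a compact subset of $G$,
\begin{equation}\label{Hol}
\|\theta U_x-U_{x'}\|\le C\big(\dist(x,x')+\|\theta-\Id\|\big)^c.
\end{equation}
Below we decrease $c$ finitely many times, assuming that $(M+1)\e$ is much smaller than $c$.

\vskip.1cm
{\bf Step 2. Backward iterates of a path.} For $w\in V$ we set $\hat U_w=H_{0,w}^{-1}U_w$. Our goal is to show that $\hat U_w=U_0$.

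Suppose that $w$ is joined to $0$ by a path of size $R$. Let $\Theta$ be the product of the stable and unstable holonomies along its legs, and let $\Pi=H_{0,w}^{-1}\Theta$. These lie in a compact subset of $G$ determined by $R$. We claim that
\begin{equation}\label{path}
\|\hat U_{L^{-n}w}-D^{-n}\Pi\,U_0\|\le Ce^{-cn}\quad\text{for all } n\ge0,
\end{equation}
with $C$ independent of the path.

Apply $L^{-n}$ to the path, and let $\Theta_n$ be the holonomy along the new path. For each of its $\V$-legs $(x,y)$ we have $U_y=H_{x,y}U_x$. Its unstable legs $(x,y)$ are exponentially short, so $\|U_y-H_{x,y}U_x\|\le Ce^{-cn}$ by \eqref{Hol}. By \eqref{dist}, the holonomy $\theta$ along any part of the new path satisfies $|\theta|\le Ce^{2\e n}$, and so does $H_{0,L^{-n}w}$. Telescoping over at most $R$ legs gives
$$
\|\hat U_{L^{-n}w}-H_{0,L^{-n}w}^{-1}\Theta_nU_0\|\le Ce^{-cn+4(M+1)\e n}.
$$
Since $H_{0,L^{-n}w}^{-1}\Theta_n=D^{-n}\Pi D^n$ and $D^nU_0=U_0$, we obtain \eqref{path}.

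\vskip.1cm
{\bf Step 3. Making the holonomy close to the identity.} Fix $v\in V$. By Proposition \ref{access}, for all large $N$ the point $L^Nv$ is joined to $0$ by a path of size $R$. Let $\Pi_N$ be the corresponding element. We restrict $N$ to a subsequence along which $\Pi_N\to\Pi$. Letting $N\to\infty$ in \eqref{path} with $n$ fixed, we get
$$
\|U_0-D^{-n}\Pi\,U_0\|\le Ce^{-cn}.
$$
Put $\theta_N=\Pi_N\Pi^{-1}$, so that $\theta_N\to\Id$. We have $D^{-n}\Pi_NU_0=(D^{-n}\theta_ND^n)D^{-n}\Pi U_0$. So the last estimate, \eqref{dist}, and \eqref{path} yield
\begin{equation}\label{near}
\|\hat U_{L^{N-n}v}-D^{-n}\theta_NU_0\|\le Ce^{-cn}\quad\text{for all } n\ge0,
\end{equation}
with $C$ independent of $N$. By \eqref{Hol}, $\|\hat U_{L^{N-n}v}-U_0\|\le Ce^{-c(N-n)}$ for $n\le N$. Hence
\begin{equation}\label{half}
\|D^{-n}\theta_NU_0-U_0\|\le Ce^{-cn}\quad\text{for }0\le n\le N/2.
\end{equation}

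{\bf Step 4. The stabilizer.} Let $S$ be the stabilizer of $U_0$. It is a closed subgroup of $G$ containing $D$. Let $o$ be the base point of $G/S$, and write $\iota(\theta o)=\theta U_0$. We choose a complement $\mathfrak m$ to the Lie algebra $\mathfrak s$ of $S$. For $y=\exp(X)o$ with small $X\in\mathfrak m$, let $|y|=|X|$ be the norm of $X$ modulo $\mathfrak s$ induced by the operator norms. For some $r>0$ we have
\begin{equation}\label{local}
|D^{-1}y|\le e^{3\e}|y|\quad\text{and}\quad|y|\le C\|\iota(y)-U_0\|\qquad\text{if }|y|<r.
\end{equation}
The first inequality holds since $\|\mathrm{Ad}(D^{-1})\|\le e^{2\e}$. For the second, take $r$ so small that $\exp Y\notin S$ for $Y\in\mathfrak m$ with $0<|Y|\le2r$. Choose an integer $j$ with $r\le j|X|\le2r$. By compactness and telescoping,
$$
C^{-1}\le\|\exp(jX)U_0-U_0\|\le Cj\,\|\exp(X)U_0-U_0\|,
$$
and the inequality follows as $j\le2r/|X|$.

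Consider $y_n=D^{-n}\theta_No$. If $n\le N/2$ and $|y_n|<r$, then \eqref{half} and \eqref{local} give $|y_n|\le Ce^{-cn}$. This implies $|y_{n+1}|<r$ provided that $n\ge n_1$, where $n_1$ does not depend on $N$. For large $N$ we have $|y_{n_1}|<r$, because $\theta_N\to\Id$. By induction, $|y_n|\le Ce^{-cn}$ for $n_1\le n\le N/2$. For the remaining $n\le N$, the first inequality in \eqref{local} gives inductively
$$
|y_n|\le Ce^{-cN/2+3\e N}.
$$
The right side tends to $0$ as $N\to\infty$. Thus $D^{-N}\theta_NU_0\to U_0$, and \eqref{near} with $n=N$ gives $\hat U_v=U_0$.

We have shown that $U_v=H_{0,v}U_0$ for all $v\in V$. Hence $U_{x+v}=H_{x,x+v}U_x$ for all $x,v\in V$. By density of $V$ and continuity, this holds for all $x\in\T^d$.
\end{proof}

\section{Equivariant families are polynomial}\label{sec poly}

In this section $W^{ss}$ has dense leaves. Let $\Omega$ be the finite set of all nonnegative numbers of the form $|\chi_j|-\sum_a s_a|\chi_a|$ with integers $s_a\ge0$.

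\begin{theorem}\label{poly}
Let $k<i\le\ell+1$ and $\omega\in\Omega$. Let $A$ be a cocycle over $f$ on a space $F$ with exponent $-\omega$. Let $u_x:E^{\ge i}\to F$ be a H\"older family such that
\begin{equation}\label{equivar}
u_{fx}\circ P_x-A_xu_x\in\p_\omega\quad\text{and}\quad u_y\circ T_{x,y}-H^A_{x,y}u_x\in\p_\omega
\end{equation}
for all $x$ and all $y\in\w^s(x)$. If $\e$ is sufficiently small, depending only on $L$ and the H\"older exponents, then $u_x\in\p_\omega$ for all $x$.
\end{theorem}

The main step concerns a single Lyapunov space.

\begin{lemma}\label{block}
If $i\le\ell$, then the restriction of each $u_x$ to $E^i$ is a polynomial of degree at most $m=\lfloor\omega/|\chi_i|\rfloor$.
\end{lemma}

\begin{proof}
In this proof $u_x$ stands for the restriction to $E^i$. We write $B=B_i$ and $H=H^i$, and we use $\equiv$ for equality modulo polynomials of degree at most $m$. By \eqref{equivar}, for $y\in\w^{\le i}(x)$ and $t=\zeta_x(y)$ we have
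\begin{equation}\label{u rel}
u_{fx}\circ B_x\equiv A_xu_x,\qquad u_y\circ H_{x,y}\equiv H^A_{x,y}\,u_x(t+\cdot).
\end{equation}

{\bf Step 1. Invariance along the hull.} Let $V$ be the linear hull of $h_f(\w^{<i})$. By \eqref{hull} it contains $E^{ss}$, so it is dense in $\T^d$. We define a H\"older family $\varphi_x:E^i\to E^s/V$ by
$$
\varphi_x(\zeta_x(y))=h_f(y)-h_f(x)\mod V,\qquad y\in\w^{\le i}(x).
$$
It is well defined since the right side is constant on the leaves of $\w^{<i}$. By \eqref{zeta}, with $y$ and $t$ as above,
\begin{equation}\label{phi rel}
\varphi_{fx}\circ B_x=L\varphi_x,\qquad\varphi_y\circ H_{x,y}=\varphi_x(t+\cdot)-\varphi_x(t).
\end{equation}
We apply Theorem \ref{inv} to each Lyapunov component of $\varphi_x$. We also apply it to the finite differences
$$
U_x(z,z')=\sum_{j=0}^{m+1}(-1)^j\binom{m+1}{j}u_x(z+jz'),
$$
with the cocycle $B\oplus B$ on the domain. Its assumptions are \eqref{phi rel} and \eqref{u rel} with $t=0$. A continuous function has zero differences of order $m+1$ exactly when it is a polynomial of degree at most $m$. So we obtain
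\begin{equation}\label{V inv}
\varphi_y\circ H_{x,y}=\varphi_x\quad\text{and}\quad u_y\circ H_{x,y}\equiv H^A_{x,y}u_x\qquad\text{if }h_f(y)-h_f(x)\in V.
\end{equation}

{\bf Step 2. Periods.} Let $p=h_f^{-1}(0)$, which is a fixed point, and let $\varphi=\varphi_p$ and $u=u_p$. Suppose that $\varphi(t)=\varphi(t')$. Then \eqref{V inv} applies to the points $\cH_p^{-1}(t)$ and $\cH_p^{-1}(t')$. Together with \eqref{u rel} and \eqref{phi rel} it gives
$$
\varphi(t+\cdot)=\varphi(t'+\cdot)\quad\text{and}\quad u(t+\cdot)\equiv u(t'+\cdot).
$$
Thus $K=\varphi^{-1}(0)$ is the closed group of periods of $\varphi$, and the level sets of $\varphi$ are its cosets. The quotient of $K$ by its identity component is discrete and invariant under the contraction $B_p$. Hence it is trivial, and $K$ is a subspace.

Let $\pi:E^i\to\bar E=E^i/K$ be the projection. Then $\varphi=\bar\varphi\circ\pi$ with $\bar\varphi$ continuous and injective. For large $z\in\bar E$, take the first $n$ with $|B_p^nz|\le1$. Then $L^n\bar\varphi(z)=\bar\varphi(B_p^nz)$ is bounded away from $0$, and so $\bar\varphi(z)$ is large. Therefore $\bar\varphi$ is proper, and it is a homeomorphism onto a closed set.

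Translations by $K$ act unipotently on the finite-dimensional space spanned by the scalar components of $u$ and the polynomials of degree at most $m$. Hence $u(z+\kappa)-u(z)$ is a polynomial in $(z,\kappa)\in E^i\times K$. Choosing a complement to $K$, we can write $u$ as $\bar u\circ\pi$ plus a polynomial of degree at most $m'$, for some $m'\ge m$.

\vskip.1cm
{\bf Step 3. Homogeneity.} Let $\M$ be the space of functions on $\bar E$ spanned by the components of $\bar u$ and the polynomials of degree at most $m'$. For a surjective linear map $R:E^i\to\bar E$, let $\M_R$ be spanned by $\M\circ R$ and the polynomials on $E^i$ of degree at most $m'$. Its dimension does not depend on $R$, so $\M_R$ varies continuously with $R$.

Fix $t\in E^i$ and let $y=\cH_p^{-1}(t)$. Take points $x_n\in h_f^{-1}(V)$ which converge to $y$ in $\T^d$, and let $R_n=\pi\circ H_{p,x_n}^{-1}$. By \eqref{V inv},
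$$
\bar\varphi\circ R_n=\varphi_{x_n}\to\varphi_y.
$$
As $\bar\varphi$ is a closed embedding, the maps $R_n$ converge to a linear map $R$ with $\bar\varphi\circ R=\varphi_y$. By \eqref{phi rel},
$$
\bar\varphi(RH_{p,y}z)=\varphi(t+z)-\varphi(t),
$$
and the right side vanishes exactly for $z\in K$. So $RH_{p,y}=\bar R\circ\pi$ for some $\bar R\in GL(\bar E)$, and in particular $R$ is surjective.

By \eqref{V inv}, the components of $u_{x_n}$ lie in $\M_{R_n}$. Hence those of $u_y$ lie in $\M_R$. By \eqref{u rel}, those of $u(t+\cdot)$ lie in $\M_{\bar R\circ\pi}$. Restricting to a complement of $K$, we see that the components of $\bar u(\pi t+\cdot)$ lie in $\M\circ\bar R$. This means that composition with the affine map $z\mapsto\pi t+\bar R^{-1}z$ preserves $\M$.

Thus the stabilizer $\Sigma$ of $\M$ in the affine group of $\bar E$ acts transitively on $\bar E$. It is closed, so it is a Lie group, and its continuous representation on $\M$ is smooth. Hence $\bar u(\sigma(0))=(\bar u\circ\sigma)(0)$ is a smooth function of $\sigma\in\Sigma$. Since $\sigma\mapsto\sigma(0)$ is a surjective submersion, $\bar u$ and $u$ are $C^\infty$.

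\vskip.1cm
{\bf Step 4. Conclusion.} Differentiating $u\circ B^n_p\equiv A_p^nu$ we get, for each $z$,
$$
\|D^{m+1}u(z)\|\le Ce^{n(\omega+\e)}e^{n(m+1)(\chi_i+\e)}.
$$
This tends to $0$ since $(m+1)|\chi_i|>\omega$ and $\e$ is small. So $u_p\equiv0$. By \eqref{V inv}, $u_x\equiv0$ on the dense set $h_f^{-1}(V)$, and hence for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
We use descending induction on $i$. For $i=\ell+1$ the maps $u_x$ are constants, and there is nothing to prove.

Let $i\le\ell$. Any translate of $E^i$ in $E^{\ge i}$ is mapped affinely onto $E^i$ by a suitable $T_{x,y}$. So Lemma \ref{block} and \eqref{equivar} show that
$$
u_x(z)=\sum_{j=0}^m c_{j,x}(z_{>i})[z_i,\dots,z_i],
$$
where $c_{j,x}$ takes values in the symmetric $j$-linear maps from $E^i$ to $F$. The coefficients are linear combinations of values of $u_x$, so they are H\"older families with the same exponent. Let $\omega_j=\omega-j|\chi_i|\in\Omega$. We show that $c_{j,x}\in\p_{\omega_j}$, going down from $j=m$.

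Suppose that this is known for all larger $j$. Subtracting the corresponding terms does not affect \eqref{equivar}, so we may assume that $u_x$ has degree at most $j$ in $z_i$. We take the terms of degree $j$ in $z_i$ in \eqref{equivar} and use \eqref{triang}. This shows that $c_{j,x}$ satisfies \eqref{equivar} on $E^{>i}$, with $\omega_j$ in place of $\omega$, for the cocycle
$$
c\mapsto A_x\circ c\circ(B_{i,x}^{-1},\dots,B_{i,x}^{-1}).
$$
Its holonomies are given by the same formula with $H^A$ and $H^i$. It has exponent $-\omega_j$, with $\e$ replaced by $(j+1)\e\le(1+\chi_1/\chi_\ell)\e$. By the inductive assumption, $c_{j,x}\in\p_{\omega_j}$. There are at most $\ell$ steps in the induction on $i$, so the required bound on $\e$ is uniform.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}

The implication $(2)\implies(1)$ is clear. We use superscripts $f$ and $g$ to distinguish the objects associated with the two maps.

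\subsection{Proof of (1)$\implies$(2) and (1)$\implies$(3)}\label{direct}
We write $h$ in the normal form charts,
$$
\hat h_x=\cH^g_{hx}\circ h\circ(\cH^f_x)^{-1}:E^s\to E^s.
$$
This is a H\"older family by Lemma \ref{Holder NF}. For $y\in\w^s_f(x)$ it satisfies
\begin{equation}\label{hat h}
\hat h_{fx}\circ P^f_x=P^g_{hx}\circ\hat h_x,\qquad\hat h_y\circ T^f_{x,y}=T^g_{hx,hy}\circ\hat h_x.
\end{equation}
By (1), the components $\hat h_{x,j}$ with $j>k$ are functions on $E^{ws}=E^{\ge k+1}$. We show that $\hat h_{x,j}\in\p_{|\chi_j|}$ by descending induction on $j>k$.

Take the $j$th components in \eqref{hat h} and use \eqref{triang} for $g$. The terms $p_j(\hat h_{x,j+1},\dots,\hat h_{x,\ell})$ lie in $\p_{|\chi_j|}$ by the inductive assumption. Hence $u_x=\hat h_{x,j}$ satisfies \eqref{equivar} with $\omega=|\chi_j|$ and the cocycle $A_x=B^g_{j,hx}$ over $f$, whose holonomies are $H^{g,j}_{hx,hy}$. So Theorem \ref{poly} applies with $i=k+1$ and completes the induction.

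Thus the map $\hat h^{ws}_x$ induced on $E^{ws}$ is a sub-resonance polynomial with H\"older coefficients. The same holds for its inverse, by exchanging $f$ and $g$. So it is a triangular diffeomorphism. Since the charts are uniformly $C^\infty$ and straighten all strong foliations, we obtain (2).

Let $\rho_x$ be the $E^{ws}$-component of $\cH_x$, restricted to $\w^{ws}(x)$. Near $x$ it is a diffeomorphism which is as regular as the leaf, and $D_x\rho_x=\Id$. Near $x$ we have
$$
h|_{\w^{ws}_f(x)}=(\rho^g_{hx})^{-1}\circ\hat h^{ws}_x\circ\rho^f_x.
$$
This gives the last statement of the theorem. It also shows that the derivative of $h$ along $\w^{ws}_f$ at $x$ is $D_0\hat h^{ws}_x$. The latter is H\"older with an exponent depending only on $L$, which proves (3).

\subsection{Proof of (3)$\implies$(1)}\label{converse}
Now the leaves of $W^{k+1}$ are dense. Let $J_x\in GL(E^{ws})$ be the derivative of $h$ along $\w^{ws}_f$. Then $J_{fx}B^f_x=B^g_{hx}J_x$ on $E^{ws}$. Since $J$ is bounded, it is block diagonal, with blocks $J_{i,x}$. Since it is $\beta$-H\"older and $\e$ is small, the limit formula for the holonomies gives
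\begin{equation}\label{J}
J_{i,y}\,H^{f,i}_{x,y}=H^{g,i}_{hx,hy}\,J_{i,x},\qquad y\in\w^s_f(x).
\end{equation}
If $g=L$, then $\|L^n|_{E^i}\|\cdot\|L^{-n}|_{E^i}\|$ grows polynomially. In this case \eqref{J} and its unstable analog follow from any H\"older condition on $J$. They then imply that $J$ is H\"older with a uniform exponent, as claimed in Remark \ref{g=L}.

We know that $h(\w_f^{\le\ell})=\w_g^{\le\ell}$. So it suffices to show for $i>k$ that
$$
h(\w_f^{\le i})=\w_g^{\le i}\quad\implies\quad h(\w_f^{<i})=\w_g^{<i}.
$$
For $y\in\w^{\le i}_f(x)$ we define
$$
\Theta_x(y)=\zeta^g_{hx}(hy)-J_{i,x}\,\zeta^f_x(y)\in E^i.
$$
The leaves of $\w^{<i}$ are the level sets of $\zeta$, so it is enough to prove that $\Theta_x=0$. By \eqref{zeta} and \eqref{J},
\begin{equation}\label{Theta}
\Theta_{fx}(fy)=B^g_{i,hx}\Theta_x(y),\qquad\Theta_y(y')=H^{g,i}_{hx,hy}\big(\Theta_x(y')-\Theta_x(y)\big).
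\end{equation}
Let $\w'=\w^{ws}_f\cap\w^{\le i}_f$. The derivative of $\Theta_y$ along $\w'$ vanishes at $y$, by the definition of $J$. By \eqref{Theta}, $\Theta_x$ is therefore constant on each leaf of $\w'$ in $\w_f^{\le i}(x)$.

Let $\tau_x(y)$ be the $E^{ss}$-component of $h_f(y)-h_f(x)$. Its level sets in $\w^s_f(x)$ are the weak leaves. Since all leaves are graphs of small slope, each of these weak leaves meets $\w_f^{\le i}(x)$ in one leaf of $\w'$ and meets $\w_f^{ss}(x)$ in one point. This point is H\"older in $x$ and in the value of $\tau_x$, by uniform transversality. So
$$
\Theta_x=U_x\circ\tau_x\quad\text{for a H\"older family }U_x:E^{ss}\to E^i\text{ with }U_x(0)=0.
$$
For $y\in\w_f^{\le i}(x)$ and $\tau=\tau_x(y)$, the relations \eqref{Theta} become
\begin{equation}\label{U rel}
U_{fx}\circ L=B^g_{i,hx}U_x,\qquad U_y=H^{g,i}_{hx,hy}\big(U_x(\tau+\cdot)-U_x(\tau)\big).
\end{equation}
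Here $\tau$ takes all values in $E^{ss}$, and $\tau=0$ for $y\in\w'(x)$.

Fix $j\le k$ and let $\M_x$ be the span of the scalar components of $U_x|_{E^j}$. By \eqref{hull}, the linear hull $V$ of $h_f(\w')$ contains $E^{k+1}$, so it is dense. We apply Theorem \ref{inv} to $U_x|_{E^j}$, with the constant cocycle $L|_{E^j}$ on the domain. It shows that $\M_y=\M_x$ whenever $h_f(y)-h_f(x)\in V$. By density and continuity, $\M_y\subset\M_x$ for all $x$ and $y$. So $\M_x=\M$ does not depend on $x$.

By \eqref{U rel}, the finite-dimensional space spanned by $\M$ and the constants is invariant under the translations of $E^j$. Hence it consists of smooth functions. It follows that $|U_x(t)|\le C|t|$ for all $x$ and all $t\in E^j$ with $|t|\le1$. Now the first relation in \eqref{U rel} gives, for such $t$,
$$
|U_x(t)|\le e^{n(-\chi_i+\e)}|U_{f^nx}(L^nt)|\le Ce^{n(\chi_j-\chi_i+2\e)}\to0.
$$
The same argument applies to any $t\in E^j$, as $|L^nt|\le1$ for large $n$. So all $U_x$ vanish on $E^j$. By the second relation in \eqref{U rel}, each $U_x$ is then invariant under the translations by $E^j$. This holds for all $j\le k$, so $U_x=0$ and $\Theta_x=0$. \qed

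\section{Proof of Theorem \ref{equiv}}\label{proof equiv}

Let $\V_f=h_f(\w^{ss}_f)$ and $\V_g=h_g(\w^{ss}_g)$. By the assumption, there is a homeomorphism $x\mapsto x+\kappa(x)$ of $\R^d$, with periodic $\kappa$, which maps $\V_f$ to $\V_g$. The leaves of both foliations lie in translates of $E^s$. Hence the component $\kappa^u$ is constant on the leaves of $\V_f$.

Let $v$ be in the linear hull $V$ of $\V_f$. By Proposition \ref{access}, for large $n$ the point $L^nv$ is joined to $0$ by a path of size $R$. Applying $L^{-n}$, we get a path from $0$ to $v$ with at most $R$ legs, whose unstable legs are arbitrarily short. Hence $\kappa^u(v)=\kappa^u(0)$. Since $V\supset E^{ss}$ is dense, $\kappa^u$ is a constant $a$.

The conjugates of our homeomorphism by $L^n$,
$$
x\mapsto x+L^n\kappa^s(L^{-n}x)+L^na,
$$
also map $\V_f$ to $\V_g$. Along a subsequence they converge on $\T^d$ to a translation, and their inverses converge to its inverse. The relation of lying on the same lifted leaf is closed, because the strong leaves are graphs depending continuously on the point. So the limit maps $\V_f$ to $\V_g$. If $g=L$, this shows that $\V_f=W^{ss}$, and Theorem \ref{main} applies to $h_f$.

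In general, the set of $b\in\T^d$ for which the translation $\tau_b$ maps $\V_f$ to $\V_g$ is nonempty and $L$-invariant. It is a coset of a closed $L$-invariant subgroup, whose identity component we denote by $T$. Some power $L^N$ preserves a connected component of this coset. Since $L^N-\Id$ is surjective on the torus $T$, this component contains a point $b$ with $L^Nb=b$. The homeomorphisms
$$
h_n=h_g^{-1}\circ\tau_{L^nb}\circ h_f,\qquad n\in\Z/N\Z,
$$
are H\"older, homotopic to the identity, and preserve the weak foliations. They satisfy (1) and $h_{n+1}\circ f=g\circ h_n$. In particular, $h_0$ conjugates $f^N$ to $g^N$.

We repeat Section \ref{direct} for all $h_n$ at once. For $j>k$ we take
$$
u_x=\big((\hat h_n)_{x,j}\big)_{n\in\Z/N\Z},
$$
with values in $(E^j)^N$ equipped with the maximum norm, and we use the cocycle
$$
(A_xv)_{n+1}=B^g_{j,h_nx}\,v_n.
$$
It has exponent $\chi_j$ with the same $\e$, and its holonomies are diagonal with entries $H^{g,j}_{h_nx,h_ny}$. So \eqref{equivar} holds as before. The bound on $\e$ in Theorem \ref{poly} does not depend on the dimension of $F$, and hence not on $N$. We conclude that each $h_n$ satisfies (2) and (3). \qed

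\end{document}
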